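# Commutativity of shuffle automata is in the counting hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente proved that commutativity is decidable for polynomial, shuffle and infiltration automata. For shuffle automata, the best bound for commutativity, and already for equivalence, was doubly exponential space. We place both problems in the counting hierarchy CH, and hence in PSPACE. The same bound follows for solvability of constructible differentially algebraic (CDA) equations. We deduce a complexity trichotomy covering all bilinear, associative and commutative product rules. We also lower the bound for consistency of polynomial recursive equations from Ackermannian to TOWER, and prove TOWER-completeness when some initial values are left free.

## 1. Previous work and new results

A series is a function $f:\Sigma^*\to\mathbb Q$. For $I\subseteq\Sigma^2$, call $f$ *$I$-commutative* if $f(uabv)=f(ubav)$ for all $(a,b)\in I$ and all words $u,v$. Commutativity is the case $I=\Sigma^2$. *Zeroness* asks whether $f=0$, and *equivalence* asks whether two series are equal.

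The main theorem of [C25] is that commutativity is decidable for polynomial (Hadamard), shuffle and infiltration automata. For the first model it is Ackermann-complete, using [BDSW]. The sequel [C26] extends decidability to every bilinear, associative and commutative product rule, and observes a general Ackermannian bound for equivalence. The table compares the best bounds I know of with those proved here.

| Problem | Previous bound | This paper |
|---|---|---|
| Shuffle automata, commutativity | 2-EXPSPACE [C25] | CH |
| Shuffle automata, equivalence | 2-EXPSPACE [C24] | CH |
| CDA solvability | 2-EXPSPACE [C25] | CH |
| CDA zeroness | 2-EXPTIME [C24] | CH |
| Infiltration automata, commutativity | Ackermannian [C25, C26] | Ackermann-complete |
| Polyrec consistency and zeroness | Ackermannian [C25, BDSW] | TOWER |

Here $\mathrm{CH}=\mathrm{PP}\cup\mathrm{PP}^{\mathrm{PP}}\cup\cdots\subseteq\mathrm{PSPACE}$. TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height [Sc]. Such problems are primitive recursive.

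A *shuffle automaton* consists of derivations $\Delta_a$ ($a\in\Sigma$) of $\mathbb Q[X_1,\dots,X_k]$, a polynomial $p$, and a point $c\in\mathbb Q^k$. It recognises
$$f(w)=(\Delta_wp)(c),\qquad \Delta_\varepsilon=\mathrm{id},\quad \Delta_{aw}=\Delta_w\circ\Delta_a. \tag{1}$$
A *Hadamard automaton* is defined in the same way, with algebra endomorphisms in place of derivations. In both cases the input lists $p$, $c$ and the polynomials $\Delta_aX_i$.

A *CDA system* has the form $\partial z_i/\partial t_j=p_{ij}(z_1,\dots,z_k)$, $z(0)=c$, with one polynomial equation for each $i\le k$ and $j\le d$. *Solvability* asks whether it has a solution in $\mathbb Q[[t_1,\dots,t_d]]^k$. *Zeroness* asks whether a given polynomial vanishes on that solution.

**Theorem 1.** *Zeroness, equivalence, commutativity and $I$-commutativity (with $I$ in the input) of shuffle automata are in CH. So are CDA solvability and CDA zeroness. This holds even when all input polynomials are given by division-free arithmetic circuits.*

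By [C26], the bilinear, associative and commutative product rules are exactly
$$\Delta(gh)=\alpha\,gh+\beta\,(g\,\Delta h+h\,\Delta g)+\gamma\,\Delta g\,\Delta h,\qquad \alpha\gamma=\beta(\beta-1), \tag{2}$$
with $\alpha,\beta,\gamma\in\mathbb Q$. The corresponding automata are defined by (1), with linear maps $\Delta_a$ obeying (2) on polynomials without constant term. Hadamard, shuffle and infiltration correspond to $(\alpha,\beta,\gamma)=(0,0,1)$, $(0,1,0)$ and $(0,1,1)$.

**Theorem 2.** *Fix a rule (2), and write polynomials as sums of monomials with unary exponents. Zeroness, commutativity and $I$-commutativity are*

1. *in polynomial time if $\gamma=0$ and $\beta=0$;*
2. *in CH if $\gamma=0$ and $\beta=1$;*
3. *Ackermann-complete if $\gamma\ne0$.*

A *polyrec system* consists of polynomial maps $\Phi_1,\dots,\Phi_d:\mathbb C^k\to\mathbb C^k$ with rational coefficients. An initial value $c$ is *consistent* if some $z:\mathbb N^d\to\mathbb C^k$ satisfies $z(0)=c$ and $z(n+e_j)=\Phi_j(z(n))$ for all $n,j$. *Zeroness* asks whether a given polynomial vanishes at every $z(n)$.

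**Theorem 3.** *Polyrec consistency and zeroness, for a given $c\in\mathbb Q^k$, are in TOWER. If only some coordinates of $c$ are given, deciding whether they extend to a consistent $c\in\mathbb C^k$ is TOWER-complete, already for $d=2$.*

I do not prove a matching lower bound for Theorem 1. Whether polyrec zeroness with a fully specified rational initial value is elementary (see [CDMP]) also remains open.

**Method and credit.** For Theorem 1 we first encode the automaton in a single ordinary differential equation of polynomial size. The link between series and control systems is due to Fliess [Fl] and was used algorithmically in [C25b]. Inputs that detect every nonzero behaviour go back to Sontag and Sussmann [Su]. We construct a small explicit one.

A polynomial can vanish to exponential order along the resulting trajectory, so we avoid computing Taylor coefficients. After a random perturbation, a formula of Gabrielov expresses the order of vanishing through Milnor numbers of isolated singularities. A second perturbation turns these into numbers of solutions of small polynomial systems, in the spirit of [BCL]. Those can be counted in CH by a recent theorem of Andrews, Garg and Schost.

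## 2. Cited tools

**(A) Counting** [AGS]. The number of complex solutions of a polynomial system over $\mathbb Q$ with finitely many solutions can be computed in polynomial time with an oracle in CH. The polynomials may be given by circuits, since we can add a variable and an equation for each gate.

We call this problem $\#\mathrm{HN}$. The older polynomial-space bound for it [BC] already gives Theorem 1 with PSPACE in place of CH.

**(B) Degrees** [He]. Suppose a variety in $\mathbb C^m$ is defined by polynomials of degree at most $D\ge1$. Then the degrees of its irreducible components sum to at most $D^m$. Moreover, if $Z$ is irreducible of degree $\delta$, then:

- $Z$ is defined by polynomials of degree at most $\delta$;
- the closure of any linear projection of $Z$ has degree at most $\delta$;
- if $g|_Z\neq0$, the components of $Z\cap\{g=0\}$ have smaller dimension and total degree at most $\delta\deg g$.

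**(C) Gabrielov's theorems** [Ga, Theorems 1, 1′ and 3 in the arXiv numbering]. Let $\xi$ be a polynomial vector field on $\mathbb C^n$ with $\xi(0)\ne0$, and let $y(t)$ be its trajectory with $y(0)=0$. For a polynomial $P$, let $\operatorname{ord}P$ be the order of $P(y(t))$ at $t=0$. Assume it is finite.

1. If $P$ and the coefficients of $\xi$ have degree at most $D$, where $D\ge n$, then
$$\operatorname{ord}P\le 2^{2n-1}\sum_{i=1}^n\bigl(D+(i-1)(D-1)\bigr)^{2n}<n(2nD)^{2n}.$$
2. For a sufficiently small ball $B$ about $0$, and then a sufficiently small $\epsilon\neq0$, put
$$V_q=B\cap\{P=\epsilon,\ \xi P=\dots=\xi^{q-1}P=0\}.$$
Suppose the $q$ defining equations have independent gradients along $V_q$ for each $q\le n$, and $V_{n+1}=\emptyset$. Then $\operatorname{ord}P=\sum_{q=1}^n\chi(V_q)$, where $\chi$ is the Euler characteristic.

**(D) Milnor numbers** (Milnor, Hamm, Lê, Greuel; see [Lo, Ch. 5]). Call a tuple $g=(g_1,\dots,g_q)$ of polynomials on $\mathbb C^n$ *admissible* if they vanish at $0$ and their gradients are independent at every other common zero. The empty tuple is admissible.

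For $1\le q\le n$, let $J(g)$ be the ideal generated by $g_1,\dots,g_{q-1}$ and the $q\times q$ minors of the Jacobian matrix of $g$. Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathbb C^n$ at $0$, and set
$$\nu(g)=\dim_{\mathbb C}\mathcal O/J(g)\mathcal O .$$

An admissible tuple with $1\le q\le n$ defines an isolated complete intersection singularity, with a Milnor number $\mu(g)$. For a sufficiently small ball $B$, and then any sufficiently small regular value $v$ of $g$,
$$\chi(B\cap g^{-1}(v))=1+(-1)^{n-q}\mu(g).$$
If $(g_1,\dots,g_{q-1})$ is also admissible, the Lê–Greuel formula states that
$$\nu(g)=\mu(g_1,\dots,g_q)+\mu(g_1,\dots,g_{q-1}),$$
where the empty tuple has $\mu=0$.

**(E) Maximal minors** [EN]. Consider a $q\times n$ matrix, $q\le n$, of forms of degree $M\ge1$ in a polynomial ring over $\mathbb C$. Suppose its maximal minors generate an ideal of codimension at least $n-q+1$. Then the codimension is exactly $n-q+1$, and the quotient ring is Cohen–Macaulay of degree $\binom n{q-1}M^{n-q+1}$.

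## 3. Reduction to one differential equation

In Sections 3 and 4, polynomials are given by circuits. A circuit of size $s$ has degree at most $2^s$, and circuits for its first partial derivatives can be built in polynomial time.

**Lemma 4.** *Equivalence and $I$-commutativity of shuffle automata reduce in polynomial time to polynomially many zeroness tests.*

*Proof.* For equivalence, take the disjoint union of the two automata and subtract their initial polynomials.

Now fix $(a,b)\in I$ and add a fresh letter $\sharp$. Let $f_0$ be the series obtained by setting $\Delta_\sharp=0$. Let $f_1$ be the series obtained by setting $\Delta_\sharp=\Delta_{ab}-\Delta_{ba}$, which is a commutator of derivations and hence a derivation.

The two series agree on $\Sigma^*$, and $f_0$ vanishes on all words containing $\sharp$. For $u,v\in\Sigma^*$,
$$f_1(u\sharp v)=f(uabv)-f(ubav).$$
The value of $f_1$ on a word with several occurrences of $\sharp$ is a linear combination of such differences, as we see by expanding all occurrences but one. Thus $f_0=f_1$ exactly when all these differences vanish. ∎

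The *ODE zero test* is the following problem. We are given a polynomial vector field $\xi$ on $\mathbb C^n$ with $\xi x_1=1$, and a polynomial $p$, both over $\mathbb Q$. We must decide whether $p$ vanishes identically on the trajectory through $0$.

**Lemma 5.** *Zeroness of shuffle automata reduces in polynomial time to the ODE zero test.*

*Proof.* Let $\Sigma=\{1,\dots,d\}$ and $m=k+1$. Partition $\{1,\dots,dm\}$ into blocks $B_1,\dots,B_d$ of size $m$. In $\mathbb Q[[t]]$ put
$$E_j=\exp(t^j),\qquad u_a=\sum_{j\in B_a}E_j .$$
Let $z\in\mathbb Q[[t]]^k$ be the unique solution of
$$z_i'=\sum_a u_a\cdot(\Delta_aX_i)(z),\qquad z(0)=c .$$
By the chain rule, every polynomial $g$ satisfies
$$g(z)'=\sum_a u_a\cdot(\Delta_ag)(z). \tag{3}$$

The $E_j$ are algebraically independent over $\mathbb Q(t)$. Indeed, distinct monomials in them are exponentials of distinct real polynomials without constant term. Among finitely many such exponentials, one dominates all the others by more than any power of $t$ as $t\to+\infty$.

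We claim that *$u_1,\dots,u_d$ are linearly independent over $\mathbb Q(z_1,\dots,z_k)$.* Suppose instead that some $u_b$ is a linear combination of the others over this field. Then
$$K=\mathbb Q\bigl(t,\ z_1,\dots,z_k,\ (E_j)_{j\notin B_b}\bigr)\subseteq\mathbb Q((t))$$
contains every $u_a$. It therefore contains the derivatives of its generators, so it is closed under differentiation. In particular it contains
$$u_b^{(r)}=\sum_{j\in B_b}\frac{E_j^{(r)}}{E_j}\,E_j\qquad(0\le r<m).$$
The matrix $(E_j^{(r)}/E_j)$ has entries in $\mathbb Q[t]$. Its determinant is nonzero, because linearly independent power series have nonzero Wronskian. Hence $K$ contains all $dm$ of the $E_j$. But $K$ is generated over $\mathbb Q(t)$ by $k+(d-1)m<dm$ elements. This contradiction proves the claim.

We now show that $f=0$ if and only if $p(z)=0$.

If $p(z)=0$, then (3), the claim and induction give $(\Delta_wp)(z)=0$ for every word $w$. Setting $t=0$ gives $f=0$.

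Conversely, by (3), every derivative of $p(z)$ is a finite $\mathbb Q[[t]]$-linear combination of the series $(\Delta_wp)(z)$. If $f=0$, these all vanish at $t=0$, so $p(z)=0$.

Finally, adjoining $t'=1$ and $E_j'=jt^{j-1}E_j$ gives an autonomous polynomial system in $1+dm+k$ variables. Translate its rational initial point to the origin. ∎

## 4. The ODE zero test

### 4.1 Random choices

**Lemma 6.** *Let $U\subseteq\mathbb C^m$ be Zariski open. Let $\Psi(x,s):U\times\mathbb C^e\to\mathbb C^r$ be a polynomial map of degree at most $D$, where $r,D\ge1$. Suppose $\partial\Psi/\partial s$ has rank $r$ everywhere. Call $s$ bad if some $x\in U$ satisfies $\Psi(x,s)=0$ and $\operatorname{rank}\partial\Psi/\partial x<r$. Then a uniformly random $s\in\{1,\dots,R\}^e$ is bad with probability at most $(rD)^{m+e}/R$.*

*Proof.* The set $\Psi^{-1}(0)$ is a manifold, and the bad parameters are the critical values of its projection to $\mathbb C^e$. By Sard's theorem they have measure zero. They form a constructible set, so they are not Zariski dense.

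Consider the variety in $\mathbb C^{m+e}$ defined by $\Psi$ and the $r\times r$ minors of $\partial\Psi/\partial x$. By (B), its components have total degree at most $(rD)^{m+e}$. Each component that meets $U\times\mathbb C^e$ has a non-dense projection, and these projections cover the bad parameters. By (B) again, some nonzero polynomial of degree at most $(rD)^{m+e}$ vanishes on all bad parameters. Apply the Schwartz–Zippel lemma. ∎

We use the lemma polynomially many times, always with $m,e,r$ and $\log D$ polynomial in the input size. Random integers with polynomially many bits therefore make all our choices good simultaneously with probability at least $2/3$.

### 4.2 A formula for the order of vanishing

**Lemma 7.** *Let $\xi x_1=1$, let $P$ be a polynomial, and put $g_i=\xi^{i-1}P$. Suppose that $(g_1,\dots,g_q)$ and $(g_2,\dots,g_q)$ are admissible for every $q\le n+1$. Then $\operatorname{ord}P$ and the numbers $\nu_q=\nu(g_1,\dots,g_q)$, $q\le n$, are finite, and*
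$$\operatorname{ord}P=n+\sum_{q=1}^n(-1)^{n-q}(n-q+1)\,\nu_q . \tag{4}$$

*Proof.* Since $n+1$ gradients cannot be independent, $g_1,\dots,g_{n+1}$ have no common zero other than $0$. If $P$ vanished on the trajectory, so would every $g_i$. Hence $\operatorname{ord}P<\infty$.

Fix $q\le n+1$. The variety $Y=\{x\ne0:g_2=\dots=g_q=0\}$ is smooth, and its defining equations have independent gradients. The regular function $g_1|_Y$ has finitely many critical values. Also $g_1(0)=0$. So for all small $\epsilon\ne0$, the point $(\epsilon,0,\dots,0)$ is a regular value of $(g_1,\dots,g_q)$. For $q=n+1$ this means that its fibre is empty.

Thus (C2) and (D) both apply to the sets $V_q$. Writing $\mu_q=\mu(g_1,\dots,g_q)$, we obtain
$$\operatorname{ord}P=\sum_{q=1}^n\bigl(1+(-1)^{n-q}\mu_q\bigr).$$
The Lê–Greuel formula gives $\nu_q=\mu_q+\mu_{q-1}$. Hence $(-1)^{n-q}\mu_q=\sum_{j\le q}(-1)^{n-j}\nu_j$, and summing over $q$ gives (4). ∎

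### 4.3 Computing $\nu$ by counting points

**Lemma 8.** *Suppose we are given circuits for $g=(g_1,\dots,g_q)$, with $1\le q\le n$, $g(0)=0$ and $\nu(g)<\infty$. Then $\nu(g)$ can be computed in randomised polynomial time with a $\#\mathrm{HN}$ oracle.*

*Proof.* Let $D\ge1$ bound the degrees of the $g_i$, and put $M=(nD)^n+1$. Choose random integers $s_{ijl}$ and define
$$h_i=\sum_{j,l=1}^n s_{ijl}\,x_j^Mx_l,\qquad G_i=g_i+h_i .$$
These polynomials have small circuits, by repeated squaring. Consider the Lagrange system in $(x,\lambda)\in\mathbb C^n\times\mathbb C^{q-1}$:
$$G_1=\dots=G_{q-1}=0,\qquad \nabla G_q-\sum_{i<q}\lambda_i\nabla G_i=0. \tag{5}$$
Let $C$ be its number of solutions with $x\ne0$. We show that, with high probability,
$$\nu(g)=\binom n{q-1}M^{n-q+1}(M+1)^{q-1}-C. \tag{6}$$
This suffices, since $C$ is the sum of $n$ oracle answers. In the $j$-th query we add to (5) the equations $x_1=\dots=x_{j-1}=0$ and $wx_j=1$, with $w$ a new variable.

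*Step 1: genericity.* If $x_j\ne0$, then $x_j^{M+1}\neq0$, and the gradients of $x_j^Mx_1,\dots,x_j^Mx_n$ span $\mathbb C^n$. So at any $x\neq0$, varying $h_1,\dots,h_{q-1}$ changes the first $q-1$ left-hand sides of (5) arbitrarily. Varying $h_q$ changes the last $n$ arbitrarily and fixes the first $q-1$. Lemma 6 therefore gives, with high probability:

- (a) the tuple $(G_1,\dots,G_{q-1})$ is admissible;
- (b) the square system (5) has invertible Jacobian at every solution with $x\ne0$.

The same argument with $g=0$ gives (a) and (b) for $h$ in place of $G$. Assume all four statements.

*Step 2: points other than the origin.* By (a), the nonzero zeros of $J(G)$ correspond bijectively to the solutions of (5) with $x\ne0$. By (b), there are finitely many.

Near such a zero, some $(q-1)\times(q-1)$ minor of the first $q-1$ rows of the Jacobian of $G$ is invertible. The corresponding $q-1$ gradient equations in (5) determine $\lambda$ as a regular function of $x$. Subtract $\sum\lambda_i\nabla G_i$ from the last row. This preserves the maximal minors and clears $q-1$ entries of that row. The maximal minors then generate locally the same ideal as the remaining entries of the row, and these entries are the remaining gradient equations.

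So the local ring of $\mathbb C[x]/J(G)$ at this zero is isomorphic to that of (5). By (b), it has dimension $1$ over $\mathbb C$.

*Step 3: the origin.* The generators of $J(g)$ have degree at most $nD$. If $\nu(g)>0$, then $n$ generic linear combinations of them have an isolated zero at $0$. Bézout's theorem gives $\nu(g)\le(nD)^n=M-1$. In all cases, therefore, $\mathfrak m^{M-1}\subseteq J(g)\mathcal O$.

Corresponding generators of $J(G)$ and $J(g)$ differ by elements of $\mathfrak m^M\subseteq\mathfrak mJ(g)\mathcal O$. By Nakayama's lemma, $J(G)\mathcal O=J(g)\mathcal O$. Together with Step 2, this gives
$$\dim_{\mathbb C}\mathbb C[x]/J(G)=\nu(g)+C. \tag{7}$$

*Step 4: the total dimension.* By Step 2 applied to $h$, the ideal $J(h)$ has finitely many zeros. It is homogeneous, so its only zero is $0$.

Homogenise $G_i$ to $\widehat G_i=x_0^{M+1}G_i(x/x_0)$. Since $\deg g_i<M+1$, setting $x_0=0$ in $\widehat G_i$ gives $h_i$. Let $A$ be the quotient of $\mathbb C[x_0,\dots,x_n]$ by the maximal minors of $(\partial\widehat G_i/\partial x_j)_{1\le i\le q,\,1\le j\le n}$. Then
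$$A/(\widehat G_1,\dots,\widehat G_{q-1},x_0)=\mathbb C[x]/J(h)$$
is finite-dimensional, so $A$ has Krull dimension at most $q$. By (E), $A$ is Cohen–Macaulay of dimension $q$ and degree $\binom n{q-1}M^{n-q+1}$.

The elements $\widehat G_1,\dots,\widehat G_{q-1},x_0$ thus form a homogeneous system of parameters, and $A$ is a free module over the polynomial ring they generate. Its rank is $\deg A$ times the product of their degrees, namely
$$\binom n{q-1}M^{n-q+1}(M+1)^{q-1}.$$
Specialising these parameters to $(0,\dots,0,1)$ shows that this rank equals $\dim_{\mathbb C}\mathbb C[x]/J(G)$. Now (7) gives (6). ∎

### 4.4 Proof of Theorem 1

Let $(\xi,p)$ be an instance of the ODE zero test. Multiplying $p$ by $x_1^{n+1}$, we may assume $\operatorname{ord}p>n$. Let $D\ge n$ bound the degrees of $p$ and $\xi$, and put $N=n(2nD)^{2n}$. This number has polynomially many bits. By (C1), either $\operatorname{ord}p<N$ or $\operatorname{ord}p=\infty$.

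Choose random integers $s_{jr}$ and put
$$P=p+\sum_{j=1}^n\sum_{r=0}^n s_{jr}\,x_j^Nx_1^r,\qquad g_i=\xi^{i-1}P\quad(1\le i\le n+1).$$
The added terms have order at least $N$. Therefore
$$p\text{ vanishes on the trajectory}\iff\operatorname{ord}P\ge N. \tag{8}$$

*The hypotheses of Lemma 7 hold with high probability.* Since $\operatorname{ord}P>n$, every $g_i$ vanishes at $0$. Take a point $a\ne0$ and an index $j$ with $a_j\ne0$. The space of perturbations contains $b_r=x_j^N(x_1-a_1)^r$ for $0\le r\le n$. As $\xi x_1=1$,
$$(\xi^ib_r)(a)=0\quad(i<r),\qquad(\xi^rb_r)(a)=r!\,a_j^N\ne0 .$$
So the affine map $s\mapsto(g_1(a),\dots,g_{n+1}(a))$ is surjective. The $g_i$ have degree at most $N+n+nD+1$ in $(x,s)$. Apply Lemma 6, with $U=\mathbb C^n\setminus\{0\}$, to each nonempty tuple occurring in Lemma 7.

*The $g_i$ have circuits of polynomial size.* Let $\varphi(\tau,x)$ be the formal flow of $\xi$. Starting from $\varphi=x$, perform $n$ Picard iterations
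$$\varphi\leftarrow x+\int_0^\tau\xi(\varphi)\,d\tau \pmod{\tau^{n+1}} .$$
Represent each truncated series by its $n+1$ coefficients, each a gate of a circuit in $x$. An arithmetic operation on such series adds $O(n^2)$ gates. The iterations compute the flow modulo $\tau^{n+1}$, and $g_{i+1}$ is $i!$ times the coefficient of $\tau^i$ in $P(\varphi)$.

The algorithm computes $\nu_1,\dots,\nu_n$ by Lemma 8, obtains $\operatorname{ord}P$ from (4), and answers according to (8). By (A), the ODE zero test lies in $\mathrm{BPP}^L$ for one fixed language $L\in\mathrm{CH}$. This class is closed under polynomial-time Turing reductions and is contained in $\mathrm{PP}^L\subseteq\mathrm{CH}$. Lemmas 4 and 5 now give the statements about shuffle automata.

For a CDA system, form the shuffle automaton with $\Delta_jX_i=p_{ij}$ and point $c$. By [C25, §IV-C], the system is solvable exactly when each initial polynomial $X_i$ yields a commutative series. If $z$ is the solution, the chain rule shows that the numbers $(\Delta_wp)(c)$ are the iterated partial derivatives of $p(z)$ at $0$. So CDA zeroness is an instance of shuffle zeroness. ∎

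## 5. Proof of Theorem 2

Extend a series $f$ linearly to the free algebra $\mathbb Q\langle\Sigma\rangle$. Then $f$ is $I$-commutative exactly when it vanishes on the two-sided ideal generated by the elements $ab-ba$ with $(a,b)\in I$.

For rationals $\rho$ and $\kappa\neq0$, replace every $\Delta_a$ in (1) by $\rho\,\mathrm{id}+\kappa\Delta_a$. This replaces $f$ by $f\circ\theta$, where $\theta$ is the automorphism $a\mapsto\rho+\kappa a$ of $\mathbb Q\langle\Sigma\rangle$. Since $\theta(ab-ba)=\kappa^2(ab-ba)$, the automorphism maps the above ideal onto itself. The replacement therefore changes neither zeroness nor $I$-commutativity.

**Case $\gamma=0$, $\beta=1$.** By (2), $\alpha\,\mathrm{id}+\Delta_a$ is a derivation. Apply Theorem 1.

**Case $\gamma\ne0$.** Put $S_a=\beta\,\mathrm{id}+\gamma\Delta_a$. Since $\beta+\alpha\gamma=\beta^2$, rule (2) is equivalent to $S_a(gh)=S_a(g)S_a(h)$. So we can translate in both directions between these automata and Hadamard automata. Constants in a Hadamard automaton are removed by introducing a variable that has value $1$ and is fixed by every $S_a$.

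Zeroness and commutativity of Hadamard automata are Ackermann-complete [BDSW, C25]. For the upper bound on $I$-commutativity, fix $(a,b)\in I$ and add a letter $\sharp$. The extensions with $S_\sharp=S_{ab}$ and with $S_\sharp=S_{ba}$ are equivalent exactly when $ab$ and $ba$ can be exchanged in every context.

**Case $\gamma=\beta=0$.** Each $\Delta_a$ multiplies every monomial of degree at least two by $\alpha$. Write a polynomial as $g=\ell+h$, where $\ell$ is its linear part. Then $\Delta_ag=\Delta_a\ell+\alpha h$. So the vector $(\ell,h(c))\in\mathbb Q^{k+1}$ is updated linearly, and $g(c)$ is a linear function of it.

This yields in polynomial time a weighted automaton with $k+1$ states. Equivalence of weighted automata is decidable in polynomial time, by Schützenberger's classical method. The construction with $\sharp$ from the previous case handles $I$-commutativity. ∎

## 6. Proof of Theorem 3

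### 6.1 How long an orbit can stay in a variety

Novikov and Yakovenko [NY] obtained a primitive recursive bound of the following kind under an additional hypothesis on the map. Their general bound is Ackermannian. We need no additional hypothesis.

For $D\ge2$ define
$$L_0=\delta_0=1,\qquad L_{r+1}=(\delta_r+1)L_r,\qquad\delta_{r+1}=L_{r+1}\,\delta_r^2\,D^{L_{r+1}},$$
and put $T(k,D)=L_{k+1}$. This is bounded by a tower of $O(k)$ exponentials with $D$ on top.

**Lemma 9.** *Let $\Phi:\mathbb C^k\to\mathbb C^k$ be a polynomial map of degree at most $D$, and let $V$ be defined by polynomials of degree at most $D$. If $\Phi^i(x)\in V$ for all $0\le i<T(k,D)$, then $\Phi^i(x)\in V$ for all $i\ge0$.*

*Proof.* Let $W$ be the set of points whose entire orbit lies in $V$. We construct families $\mathcal Z_r$ of irreducible varieties, of dimension at most $k-r$ and total degree at most $\delta_r$, with the following property.

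> If $x\notin W$ and the points $x,\Phi(x),\dots,\Phi^{L_r-1}(x)$ all lie in $V$, then one of them lies in a member of $\mathcal Z_r$.

The family $\mathcal Z_{k+1}$ is necessarily empty, which proves the lemma.

Take $\mathcal Z_0=\{\mathbb C^k\}$. Given $Z\in\mathcal Z_r$ and $1\le j<L_{r+1}$, put
$$Z(j)=Z\cap\Phi^{-j}(Z)\cap\bigcap_{0\le i<j}\Phi^{-i}(V).$$
By (B), this set is cut out in $Z$ by polynomials of degree at most $\delta_rD^j$. Whenever $Z(j)\ne Z$, choose one such polynomial $g$ with $g|_Z\ne0$, and put the components of $Z\cap\{g=0\}$ into $\mathcal Z_{r+1}$. They cover $Z(j)$. The bounds on dimension and total degree follow from (B).

Now suppose $x\notin W$ and $x_i=\Phi^i(x)\in V$ for all $i<L_{r+1}$. None of these points lies in $W$, since otherwise $x$ would. Split them into $\delta_r+1$ consecutive blocks of length $L_r$. Each block meets a member of $\mathcal Z_r$, and there are at most $\delta_r$ members. Hence some $Z\in\mathcal Z_r$ contains two of the points, say $x_i$ and $x_{i+j}$ with $j\geq1$. Then $x_i\in Z(j)$.

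If $Z(j)=Z$, then $\Phi^j$ maps $Z$ into itself and all intermediate images lie in $V$. This would give $Z\subseteq W$, contradicting $x_i\notin W$. So $Z(j)\neq Z$, and $x_i$ lies in a member of $\mathcal Z_{r+1}$. ∎

### 6.2 Upper bounds

Let $V=\{x:\Phi_i\Phi_j(x)=\Phi_j\Phi_i(x)\text{ for all }i,j\}$. We claim that $c$ is consistent if and only if
$$\Phi_1^{n_1}\cdots\Phi_d^{n_d}(c)\in V\quad\text{for all }n\in\mathbb N^d. \tag{9}$$

Necessity follows by computing $z(n+e_i+e_j)$ in two ways. For sufficiency, we show by induction on $m$ that the result of applying $m$ of the maps to $c$ does not depend on their order. By the induction hypothesis and (9), every point reached in fewer than $m$ steps lies in $V$. So any two adjacent maps in a composition of length $m$ can be exchanged. This proves the claim.

Put $W_0=V$ and $W_j=\{x:\Phi_j^i(x)\in W_{j-1}\text{ for all }i\ge0\}$. Then (9) says that $c\in W_d$. Suppose $D\geq2$ bounds the degrees of $\Phi_j$ and of the equations for $W_{j-1}$. By Lemma 9,
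$$W_j=\bigcap_{0\le i<T(k,D)}\Phi_j^{-i}(W_{j-1}).$$
Substitution thus gives explicit equations for $W_j$, of degree at most $D^{T(k,D)}$. After $d$ rounds we have equations for $W_d$, in time bounded by a tower of $O(kd)$ exponentials of the input size.

For a fully specified $c$, evaluate these equations. For a partly specified $c$, substitute the known coordinates and test solvability over $\mathbb C$, which takes elementary time in the size of the equations. For zeroness of a polynomial $p$, run the same construction with $W_0=\{p=0\}$.

### 6.3 Lower bound

Let $M_0=2$ and $M_{i+1}=2^{M_i}$. Given a deterministic counter machine and $m$ in unary, it is TOWER-hard under elementary reductions to decide whether the machine halts with all counters staying below $M_m$ [Sc]. TOWER is closed under complement, so it suffices to reduce from the complement of this problem.

**From programs to consistency.** Consider programs with complex registers, polynomial assignments, assertions $g=0$, and branches on a register holding $0$ or $1$.

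Add a coordinate $\pi_\ell$ for each line $\ell$, so that the current line is encoded by a unit vector. One step of the program is then a polynomial map $\Phi$, obtained by multiplying the effect of line $\ell$ by $\pi_\ell$ and summing over $\ell$. A branch on $b$ produces $b$ times one unit vector plus $1-b$ times another.

Let $p=\sum\pi_\ell g_\ell$, summed over the assertion lines. As long as all branches have been on values in $\{0,1\}$, the orbit follows the execution, and $p$ is nonzero exactly at a failing assertion. We arrange that the first line is not an assertion.

With one more coordinate $v$, define
$$\Phi_1(x,v)=(\Phi(x),0),\qquad\Phi_2(x,v)=(x,p(x)).$$
By (9), $(x,v)$ is consistent exactly when $p(\Phi^i(x))=0$ for all $i\ge1$. We prescribe the initial line and leave the registers free. The question is now whether some initial register values make all assertions succeed.

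**Long loops.** Let $\zeta_0=-1$, and let $\zeta_1,\dots,\zeta_m$ be registers that are never modified. Suppose that $\zeta_j$ is a primitive $M_j$-th root of unity for each $j\le i$. We construct a routine $\mathrm{Test}_i(w)$ which, on an $M_i$-th root of unity $w$, returns $1$ if $w=1$ and $0$ otherwise. Each routine uses its own work registers.

Take $\mathrm{Test}_0(w)=(1+w)/2$. Given $\mathrm{Test}_i$, the loop

> $z:=1$; repeat { body; $z:=\zeta_iz$ } until $\mathrm{Test}_i(z)=1$

executes its body exactly $M_i$ times. To define $\mathrm{Test}_{i+1}(w)$, set $b:=1$ and $y:=w$, and run this loop with body
$$b:=b(1+y)/2;\qquad y:=y^2 .$$
It returns
$$b=2^{-M_i}\prod_{j=0}^{M_i-1}\bigl(1+w^{2^j}\bigr)=\frac1{M_{i+1}}\sum_{e=0}^{M_{i+1}-1}w^e,$$
which is the required value. The text of $\mathrm{Test}_{i+1}$ contains only one call to $\mathrm{Test}_i$, so after inlining it has $O(i+1)$ lines.

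**Checking the roots.** The program begins by checking $\zeta_1,\dots,\zeta_m$ in order. To check $\zeta_{i+1}$, it sets $y:=\zeta_{i+1}$, performs $\{y':=y;\ y:=y^2\}$ exactly $M_i$ times, and asserts $y'+1=0$.

The assertion says that $\zeta_{i+1}^{M_{i+1}/2}=-1$. Since $M_{i+1}$ is a power of two, this holds exactly when $\zeta_{i+1}$ is a primitive $M_{i+1}$-th root of unity. Each check relies only on roots already checked, so all branches before the first failed assertion are on values in $\{0,1\}$. The program also asserts $\eta\zeta_m=1$ for a further register $\eta$.

**Simulation.** The program then simulates the counter machine, storing a counter value $r<M_m$ as $\zeta_m^r$. Increments multiply by $\zeta_m$, decrements of nonzero counters multiply by $\eta$, and zero tests use $\mathrm{Test}_m$. If an increment produces $1$, the counter has overflowed, and the program idles forever. If the machine halts, the program asserts $1=0$.

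The program has polynomial size. Some initial register values make all its assertions succeed exactly when the machine does not halt within the bound. This proves TOWER-hardness with $d=2$ and completes the proof of Theorem 3. ∎

In particular, the bound in Lemma 9 cannot be replaced by an elementary function of $k$ and $D$. Otherwise §6.2 would solve this TOWER-hard problem in elementary time.

## References

- [AGS] R. Andrews, A. Garg, É. Schost. *Hilbert's Nullstellensatz is in the counting hierarchy.* arXiv:2602.17904, 2026.
- [BC] P. Bürgisser, F. Cucker. *Counting complexity classes for numeric computations II.* J. Complexity 22, 2006.
- [BCL] P. Bürgisser, F. Cucker, M. Lotz. *Counting complexity classes for numeric computations III.* Found. Comput. Math. 5, 2005.
- [BDSW] M. Benedikt, T. Duff, A. Sharad, J. Worrell. *Polynomial automata: zeroness and applications.* LICS 2017.
- [C24] L. Clemente. *Weighted basic parallel processes and combinatorial enumeration.* CONCUR 2024; arXiv:2407.03638.
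- [C25] L. Clemente. *The commutativity problem for effective varieties of formal series, and applications.* LICS 2025; arXiv:2503.21697.
- [C25b] L. Clemente. *Algorithmic analysis of systems with affine input and polynomial state.* arXiv:2503.22558, 2025.
- [C26] L. Clemente. *Commutative algebras of series.* arXiv:2601.19809, 2026.
- [CDMP] L. Clemente, M. Donten-Bury, F. Mazowiecki, M. Pilipczuk. *On rational recursive sequences.* STACS 2023.
- [EN] J. Eagon, D. Northcott. *Ideals defined by matrices and a certain complex associated with them.* Proc. Roy. Soc. A 269, 1962.
- [Fl] M. Fliess. *Fonctionnelles causales non linéaires et indéterminées non commutatives.* Bull. Soc. Math. France 109, 1981.
- [Ga] A. Gabrielov. *Multiplicity of a zero of an analytic function on a trajectory of a vector field.* The Arnoldfest, Fields Inst. Commun. 24, 1999; arXiv:math/9702229.
- [He] J. Heintz. *Definability and fast quantifier elimination in algebraically closed fields.* Theoret. Comput. Sci. 24, 1983.
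- [Lo] E. Looijenga. *Isolated Singular Points on Complete Intersections.* Cambridge University Press, 1984.
- [NY] D. Novikov, S. Yakovenko. *Trajectories of polynomial vector fields and ascending chains of polynomial ideals.* Ann. Inst. Fourier 49, 1999.
- [Sc] S. Schmitz. *Complexity hierarchies beyond elementary.* ACM Trans. Comput. Theory 8, 2016.
- [Su] H. Sussmann. *Single-input observability of continuous-time systems.* Math. Systems Theory 12, 1979.
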